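\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathcal Q}
\newcommand{\hh}{\mathsf h}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title{\textbf{Positive scalar curvature and positive biorthogonal curvature on stabilized four-manifolds}}
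\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we prove that a closed oriented four-manifold with positive
scalar curvature and torsion-free fundamental group admits positive
biorthogonal curvature after connected sum with copies of $S^2\times S^2$.
Finite subgroups of odd square-free order may also be allowed. For these
groups this settles the stable form of a problem of Chen and Zhang. In the
torsion-free case we also classify the manifolds satisfying either condition
up to stable diffeomorphism.
\end{abstract}

\section{Introduction}\label{sec:introduction}

For a two-plane $\sigma$ tangent to a Riemannian four-manifold $(M,g)$ at a
point $p$, put
\[
 K_g^\perp(\sigma)=\tfrac12\bigl(K_g(\sigma)+K_g(\sigma^\perp)\bigr),
 \qquad k_g(p)=\min_{\sigma\subset T_pM}K_g^\perp(\sigma).
\]
The metric has \emph{positive biorthogonal curvature} if $k_g>0$. This
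inequality forces the scalar curvature $s_g$ to be positive, and in addition
it bounds the Weyl tensor by a multiple of $s_g$. No closed manifold is known
that tells the two conditions apart.

Bettiol~\cite{B14,B17} found metrics with $k_g>0$ on $S^2\times S^2$ and
showed that connected sums preserve the condition. He deduced that the two
conditions select the same homeomorphism types of closed simply connected
four-manifolds. Chen and Zhang constructed such metrics on $S^2\times T^2$
and on all oriented sphere bundles over closed oriented surfaces~\cite{CZ1}.
They then proved that the class of closed oriented four-manifolds admitting
$k_g>0$ is closed under surgery along circles~\cite[Theorem~1.4]{CZ2}, so that
every finitely presented group occurs. Both of their papers leave the
following question open; see \cite[Section~4]{CZ1} and
\cite[Question~1.8]{CZ2}.

\begin{problem}
Does every closed four-manifold of positive scalar curvature admit positive
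biorthogonal curvature, possibly after a change of smooth structure?
\end{problem}

The constructions just mentioned start from a surgery description of the
manifold, and the hypothesis $s_g>0$ does not come with one. Our aim is to
extract such a description from the metric.

\subsection{Stable equivalence of the two conditions}

A \emph{stabilization} of $M$ is a connected sum $M\#r(S^2\times S^2)$ with
$r\ge0$. Two manifolds are \emph{stably diffeomorphic} if they have
diffeomorphic stabilizations.

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected oriented smooth four-manifold of positive scalar
curvature. Suppose that $\pi_1(M)$ is torsion-free or, more generally, that
all its finite subgroups have odd square-free order. Then
$M\#r(S^2\times S^2)$ admits positive biorthogonal curvature for all
sufficiently large $r$.
\end{theorem}

Chen and Zhang reach this conclusion under the assumption that a bordism
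obstruction of $M$ vanishes~\cite[Corollary~1.7]{CZ2}. Two recent theorems
give partial information on that obstruction. Positive scalar curvature kills
the image of the fundamental class in rational group homology~\cite{OA1}. For
spin manifolds it also kills the Dirac class in the periodic equivariant
$KO$-homology of the classifying space for proper actions~\cite{MWXYZ}.
Stable diffeomorphism, however, depends on an integral four-dimensional
bordism class, with contributions from $H_4(\pi_1;\Z)$, $H_3(\pi_1;\Z/2)$ and
$H_2(\pi_1;\Z/2)$. We determine this class for torsion-free groups.

The \emph{$w_2$-type} of $M$ is $\infty$ if the universal cover is not spin.
Otherwise it is the class in $H^2(\pi_1(M);\Z/2)$ that pulls back to
$w_2(M)$.

\begin{theorem}\label{thm:classification}
For a closed connected oriented smooth four-manifold $M$ with torsion-free
fundamental group, the following are equivalent.
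\begin{enumerate}[label=\textup{(\alph*)}]
\item Some stabilization of $M$ admits positive scalar curvature.
\item Some stabilization of $M$ admits positive biorthogonal curvature.
\item $M$ is stably diffeomorphic to
$\partial W\#a\,\CP^2\#b\,\overline{\CP}{}^2$ for some $a,b\ge0$ and some
compact oriented five-manifold $W$ built from handles of index at most two.
\end{enumerate}
Such a manifold is determined up to stable diffeomorphism by its fundamental
group, its $w_2$-type and its signature.
\end{theorem}

Where a cancellation theorem is available, stabilization can be traded for a
change of smooth structure.

\begin{corollary}\label{cor:homeo}
Let $G$ be a polycyclic-by-finite group whose finite subgroups have odd
square-free order. There is a constant $c(G)$ with the following property.
Every closed oriented smooth four-manifold $M$ with positive scalar curvature,
fundamental group $G$ and $\chi(M)-|\sign M|\ge c(G)$ is homeomorphic to a
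manifold of positive biorthogonal curvature.
\end{corollary}

These results do not solve the Problem in full. We have no bound for $r$ in
general, and we do not treat arbitrary torsion or nonorientable manifolds.

\subsection{A surgery description}

The geometric input needs no hypothesis on the fundamental group.

\begin{theorem}\label{thm:surgery}
Let $M$ be a closed connected oriented four-manifold of positive scalar
curvature. Then $M$ is obtained by surgery along disjoint circles from a closed
connected oriented manifold $M'$ of positive scalar curvature, in such a way
that $\pi_1(M')\to\pi_1(M)$ factors through the fundamental group of a finite
graph of finite subgroups of $\pi_1(M)$.
\end{theorem}

The idea of cutting a four-manifold along hypersurfaces of positive scalar
curvature, and capping with orbifold handlebodies, is due to Bamler, Li and
Mantoulidis~\cite{BLM}, who cut along minimal hypersurfaces representing
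homology classes. We use Gromov's $\mu$-bubbles~\cite{Gromov,CL} instead, and
we first stretch the metric to make room for them.

Stretching at a small cost in weighted scalar curvature goes back to Schoen
and Yau's use of Jang's equation~\cite{SY}. It is the main tool of
\cite{OA1,OA2,MWXYZ}. From~\cite{OA1} we borrow the idea of charging the cost
to the trace of the inverse metric, so that it grows only logarithmically with
the number of functions. Those papers treat one function at a time, which
destroys invariance under deck transformations. To obtain a metric on $M$
itself we stretch along all translates of a function simultaneously. We use a
flow of bounded speed, regularized by a small multiple of the Ricci flow.

Section~\ref{sec:preliminaries} collects curvature identities and two cutting
lemmas. The metric is stretched in Section~\ref{sec:stretching}, and
Theorem~\ref{thm:surgery} is proved in Section~\ref{sec:cutting}.
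Section~\ref{sec:stable} derives the results on biorthogonal curvature.
Appendix~\ref{app:flow} contains the existence theory for the flow.

\section{Weighted scalar curvature and \texorpdfstring{$\mu$}{mu}-bubbles}
\label{sec:preliminaries}

All spaces are oriented. In dimension four we allow orbifolds with isolated
singular points $\R^4/F$, where $F\subset SO(4)$ acts freely on $S^3$.
Fundamental groups and covers are understood in the orbifold sense, and local
analysis is done in uniformizing charts.

\subsection{Two variation formulas}

For a metric $g$ and a function $\phi$ we write
\[
 S=s_g+2\Delta\phi-|\nabla\phi|^2,\qquad d\mu=e^{-\phi}dv_g,\qquad
 \dv_\phi U=\dv U-U\phi,
\]
and $\tr(\nabla U)^2=\nabla_iU^j\nabla_jU^i$ for a vector field $U$.

\begin{lemma}\label{lem:variation}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\partial_tg=-2\Ric$ and $\partial_t\phi=\Delta\phi$, then
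$(\partial_t-\Delta)S=2|\Ric+\nabla^2\phi|^2$.
\item If $\partial_tg=U^\flat\otimes U^\flat$ and
$\partial_t\phi=\frac12|U|^2$, then
$\partial_tS=\tr(\nabla U)^2+\kappa^2+2U\kappa$, where $\kappa=\dv_\phi U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is in~\cite{Streets}. A variation $\hh$ of $g$ that fixes $\mu$
changes $S$ by $\dv_\phi\dv_\phi\hh-\langle\Ric+\nabla^2\phi,\hh\rangle$. For
$\hh=U^\flat\otimes U^\flat$ we have $\dv_\phi\hh=\kappa U+\nabla_UU$. Part (2)
then follows from Bochner's formula
\[
 \dv_\phi(\nabla_UU)=\tr(\nabla U)^2+U\kappa+(\Ric+\nabla^2\phi)(U,U).
 \qedhere
\]
\end{proof}

\subsection{Spectral positivity}

Let $Z$ be compact of dimension $n\le4$. Let $\mathsf H$ be the mean curvature
of $\partial Z$ for the outer normal $\nu$. For $\psi=e^{-\phi/2}v$ put
\begin{align}
 \Q_Z(\psi)&=\int_Z\bigl(4|\nabla\psi|^2+s_g\psi^2\bigr)
   +2\int_{\partial Z}\mathsf H\psi^2\notag\\
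 &=\int_Z\bigl(4|\nabla v|^2+Sv^2\bigr)d\mu
   +2\int_{\partial Z}(\mathsf H-\nu\phi)v^2\,d\mu.\label{eq:form}
\end{align}
For a bounded function $P$, we write $Z\succ P$ if $\Q_Z(\psi)>\int P\psi^2$
for all $\psi\ne0$. We use four elementary facts.

\step{Weights.} Let $Z$ be closed, $g$ smooth and $P$ continuous. Then
$Z\succ P$ if and only if $S>P$ for some smooth $\phi$. This follows from
\eqref{eq:form} and the positivity of a first eigenfunction.

\step{Conformal change.} If $S>0$ and $n\ge2$, the metrics
$e^{-2\theta\phi/(n-1)}g$ with weights $(1-\theta)\phi$, $0\le\theta\le1$,
have weighted scalar curvature at least $e^{2\theta\phi/(n-1)}S$. Thus a
closed $Z\succ0$ is joined to a metric of positive scalar curvature by a path
along which $Z\succ0$.

\step{Gluing.} Integrating by parts once defines $\Q_Z$ for Lipschitz metrics
that are products near $\partial Z$. If $Z$ is glued from pieces along
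isometric boundaries, then $\Q_Z$ is the sum of their forms~\cite{LL}. The
coefficients of $\Q_Z$ are at most quadratic in the first derivatives of $g$.
Hence $Z\succ P$ persists under perturbations that are small in $W^{1,8}$ for
$g$ and in $L^8$ for $P$. In particular, metrics and Lipschitz functions
entering $P$ may be mollified.

\step{Long cylinders.} Let $Y$ be closed, and let $g_\tau$ be a piecewise linear
or smooth path of metrics with $(Y,g_\tau)\succ P_\tau$, where $P_\tau$ varies
continuously. Run through the path slowly, over an interval of length $T$.
The form of $dt^2+g_{\tau(t)}$ is at least the integral of the forms of the
slices, up to an error $O(T^{-2})\int\psi^2$. So the cylinder satisfies
$\succ P_{\tau(t)}+\eta$ for some $\eta>0$ and all large $T$.

\subsection{Colors and cuts}

Fix a group $G$, and suppose that $Z$ carries a principal $G$-cover
$\widetilde Z\to Z$. A \emph{color} is a Lipschitz function $\chi:Z\to[0,1]$
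together with a \emph{labeling}. A labeling is a locally constant equivariant
map from the preimage of a neighborhood of $\operatorname{supp}\chi$ to a
$G$-set with finite stabilizers. The lift of $\chi$ is then a sum of functions
$\chi_A$ with disjoint compact supports, one for each label $A$. On a
connected set where $\chi>0$, the cover has finite holonomy.

In the next two lemmas $Z$ is closed, $2\le n\le4$, the metric and $\chi$ are
smooth, and $P$ is continuous. A \emph{cut} is a decomposition
$Z=Z_-\cup_YZ_+$ along a smooth closed hypersurface $Y$, possibly empty, that
avoids the singular points.

\begin{lemma}\label{lem:cut}
If $|d\chi|<1$ and $Z\succ P+10^3|d\chi|$, there is a cut with
$Z_-\subset\{\chi>1/4\}$ and $Z_+\subset\{\chi<1/2\}$ such that
$Z_-,Z_+,Y\succ P$.
\end{lemma}

\begin{proof}
Choose $\phi$ with $S>P+10^3|d\chi|$. Put $c=\sqrt{1000}$ and
$h=c\tan(c(\chi-t_0)/2)$ on the band $|\chi-t_0|<\pi/c$. Here $t_0$ is close
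to $3/8$, and the ends of the band are regular levels. Then
$2|\nabla h|\le h^2+10^3|d\chi|$. Let $Z_-$ be a $\mu$-bubble, that is, a
minimizer of
\[
 \mathcal A(\Omega)=\mu(\partial\Omega)-\int_\Omega h\,d\mu
\]
among the sets that agree with $\{\chi>t_0\}$ outside a compact part of the
band. The integral is taken relative to that set. A minimizer exists and has
smooth boundary $Y$ in the regular part~\cite{Gromov,CL}.

Near a singular point the lift of $Z_-$ minimizes among all competitors, as
one sees by averaging over $F$ and using the coarea formula. So its boundary
is smooth. This boundary misses the origin, where its normal would be fixed by
$F$.

On $Y$ we have $\mathsf H-\nu\phi=h$. By the Gauss equation,
\[
 S_Y=S-2(\Ric+\nabla^2\phi)(\nu,\nu)+h^2-|\mathrm{II}|^2.
\]
The second variation of $\mathcal A$ therefore gives
\begin{equation}\label{eq:stable}
 \Q_Y(\psi)\ge\int_Y\bigl(S+h^2-2|\nabla h|\bigr)v^2\,d\mu .
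\end{equation}
For $w\ge0$, compare $Z_-$ with the sets obtained by removing or adding
$\{w>t\}$, and integrate in $t$. This gives
\begin{equation}\label{eq:trace}
 \int_Yw\,d\mu\le\int_{Z_\pm}\bigl(|\nabla w|\mp hw\bigr)d\mu .
\end{equation}
Take $w=h_\pm v^2$, where $h_\pm=\max(\pm h,0)$. The boundary term of
$\Q_{Z_\pm}$ is $\mp2\int_Yhv^2d\mu\ge-2\int_Yw\,d\mu$. Since
$4h_\pm|v||\nabla v|\le4|\nabla v|^2+h_\pm^2v^2$, we obtain
\begin{equation}\label{eq:sides}
 \Q_{Z_\pm}(\psi)\ge\int_{Z_\pm}\bigl(S+h_\pm^2-2|\nabla h_\pm|\bigr)v^2\,d\mu .
\end{equation}
The lemma follows from \eqref{eq:stable} and \eqref{eq:sides}.
\end{proof}

The second lemma needs no bound on $|d\chi|$. In return $Z_-$ may miss points
at which $\chi=1$, but such points gain curvature.

\begin{lemma}\label{lem:softcut}
Let $J>0$ and $h=J(3\chi-2)$. If $Z\succ P+6J|d\chi|$, there is a cut such that
a neighborhood of $Z_-$ has a labeling, $Z_-\succ P$, and
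$Z_+,Y\succ P+h_+^2$.
\end{lemma}

\begin{proof}
Choose $\phi$ with $S>P+2|\nabla h|$. For each label $A$, minimize
$\mathcal A$ on $\widetilde Z$ with $h$ replaced by $h_A=J(3\chi_A-2)$. Since
$h_A=-2J$ outside a compact set, minimizers exist and have finite volume. They
are bounded by the density estimate, and smooth as before. Let $\Omega_A$ be
the smallest minimizer. The family $(\Omega_A)$ is equivariant.

For $A\ne A'$ we have $h_A+h_{A'}<0$. Comparison with
$\Omega_A\setminus\Omega_{A'}$ and $\Omega_{A'}\setminus\Omega_A$ shows that the
interiors are disjoint. At a point of contact the two mean curvatures would
have nonnegative sum, and this sum is $h_A+h_{A'}$. So the closures are
disjoint too. Let $Z_-$ be the image of their union, labeled by $A$.

The estimates for $Z_-$ and $Y$ follow from \eqref{eq:sides} and
\eqref{eq:stable} applied to $h_A$. Here we use $|\nabla h_A|\le|\nabla h|$
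and $h_A^2\ge h_+^2$. For $Z_+$, let $Y'$ be the image of the sets
$\partial\Omega_A\cap\{\chi_A>0\}$, and put $Y''=Y\setminus Y'$. Take
$w=h_+v^2$, and add to $\Omega_A$ the part of $\{w>t\}\cap Z_+$ with label $A$.
This set may now meet the boundary of another $\Omega_{A'}$. Accordingly,
\eqref{eq:trace} becomes
\[
 \int_{Y'}w\,d\mu\le\int_{Z_+}\bigl(|\nabla w|-hw\bigr)d\mu+\int_{Y''}w\,d\mu .
\]
On $Y''$ the boundary term of $\Q_{Z_+}$ is $4Jv^2\ge2w$. It absorbs the extra
integral, so \eqref{eq:sides} holds for $Z_+$.
\end{proof}

\section{Stretching the metric equivariantly}\label{sec:stretching}

Let $X$ be a closed connected four-orbifold with a metric of scalar curvature
at least $s_0>0$. Let $G=\pi_1(X)$ act on the universal cover $\widetilde X$.
For large $R$, let $g_0$ be the metric multiplied by $R^{-2}$, so that
$s_{g_0}\ge s_0R^2$.

Let $B_j\subset\widetilde X$ be the $g_0$-ball of radius $2j$ about a fixed
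point. For large $R$ the ball $B_1$ projects onto $X$. Choose smooth functions
$\omega_j$ with values in $[0,1]$, equal to one near $\overline B_j$, supported
in $B_{j+1}$, and with $|d\omega_j|\le1$.

For a compactly supported function or tensor $\Pi$ on $\widetilde X$, we write
$\sum\Pi$ for the sum of its translates. It is defined on $X$, and we call its
terms \emph{sheets}. There is $C_0\ge1$, independent of $R$, such that a ball
of radius $\rho\ge1$ gives at most $e^{C_0\rho R}$ sheets at any point. Put
$N=\lceil e^{12C_0R}\rceil$. This bounds the number of sheets of $B_6$.

\begin{proposition}\label{prop:stretch}
For all large $R$ there are a smooth metric $g$ and a smooth weight $\phi$ on
$X$, and a Lipschitz function $f:\widetilde X\to[0,1]$, such that $f=1$ on
$B_1$, $\operatorname{supp}f\subset B_6$, $g_0\le25g$, and
\[
 S\ge2+N^5\sum|df|_g\qquad\text{almost everywhere.}
\]
\end{proposition}

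\subsection{The flow}

Given a background metric $\bar g$ and $\eps>0$, put
$\Box=\partial_t-\eps g^{ij}\bar\nabla_i\bar\nabla_j$. Let
$V^k=g^{ij}(\Gamma-\bar\Gamma)^k_{ij}$ be the DeTurck field. We evolve $g$ and
$\phi$ on $X$, and $f$ on a large compact domain $D\subset\widetilde X$ with
$f=0$ on $\partial D$, by
\begin{equation}\label{eq:flow}
\begin{gathered}
 \partial_tg=\eps(-2\Ric+\mathcal L_Vg)+\hh,\qquad
 \Box\phi=\tfrac12\tr\hh,\qquad \Box f=\beta\kappa-b,\\
 U=w\nabla f,\qquad \kappa=\dv_\phi U,\qquad \hh=\sum U^\flat\otimes U^\flat .
\end{gathered}
\end{equation}
Here $w\ge0$ and $\beta>0$ are smooth functions of $(t,x,f,|df|^2)$, and $b$ is
a smooth function of $(x,f)$. We also choose a smooth function $\Pi$ of
$(t,x,f,|df|^2)$ and put $P=\sum\Pi$. In both applications the following
conditions hold for some $L>0$.
\begin{enumerate}[label=(H\arabic*)]
\item $|U|$ is bounded, and $\partial U/\partial(\nabla f)$ is nonnegative. For
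large $|df|$, the first derivatives of $U$ are bounded and $\beta$ depends only
on $t$.
\item $b\le0$ if $f\le0$, and $b\ge0$ if $f\ge1$. Outside $B_6$ and for
$0\le f\le1$, we have $b\ge0$, and $w=0$ when $|df|\le L$.
\item $\Pi$ is nondecreasing in $|df|$ and uniformly Lipschitz in $f$. It
vanishes outside $B_6$ when $|df|\le L$ and $f\ge0$ is small.
\end{enumerate}

We write $O(\eps)$ for a term bounded by $C\eps$ whenever
$\bar g/2\le g\le2\bar g$, where $C$ may depend on $\bar g$ and on all fixed
data. For example, $\Box$ of a fixed smooth function is $O(\eps)$. For any fixed
metric $g_*$,
\begin{align}
 \Box S&\ge\sum\bigl(\tr(\nabla U)^2+\kappa^2+2U\kappa\bigr),\label{eq:boxS}\\
 \Box|df|^2&=-2\eps|\nabla^2f|^2+2\langle\nabla f,\nabla\Box f\rangle
   -\hh(\nabla f,\nabla f),\label{eq:boxdf}\\
 \Box\tr_gg_*&\le-\sum|U|_{g_*}^2+O(\eps).\label{eq:boxtr}
\end{align}
The first line is Lemma~\ref{lem:variation}, and the second is Bochner's
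formula. The third line and the next lemma are proved in
Appendix~\ref{app:flow}.

\begin{lemma}\label{lem:flow}
Assume \textup{(H1)--(H3)} for $0\le t\le T$. Let $(g_*,\phi_*,f_*)$ be smooth,
with $0\le f_*\le1$ and $\operatorname{supp}f_*\subset B_6$. Let $\psi_0\ge0$ be
smooth and compactly supported in the interior of $D$, with $\psi_0\ge2$ on
$B_6$ and $|d\psi_0|_{g_*}\le L/10$. Put $Q=S-P-a\tr_gg_*$, where $a\ge0$ is a
constant.

Suppose that, for a continuous function $\Phi$ on $X$,
\[
 \Box Q\ge-\Phi+O(\eps)
\]
along every solution of \eqref{eq:flow} with $0\le f\le1$ and
$\tr_gg_*\le5$. Then there is a smooth triple $(g,\phi,f)$ with $0\le f\le1$
and $\tr_gg_*\le5$ for which, at every point,
\[
 Q|_{t=T,\,(g,\phi,f)}\ge Q|_{t=0,\,(g_*,\phi_*,f_*)}-T\Phi-1 .
\]
\end{lemma}

Below, $q=|df|$, and $\nu=\nabla f/q$ where $q>0$. We fix a smooth nondecreasing
function $\vartheta$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. We also
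put $\Theta(y)=\min(1,(3y-1)_+)$.

\subsection{Reducing the gradient by a constant factor}

The available curvature is of order $R^2$. The first application of the flow
costs only $O(\log N)=O(R)$.

\begin{lemma}\label{lem:first}
Fix $L_1\in(0,1)$. For all large $R$ there are a smooth pair $(g_1,\phi_1)$ with
$g_0\le5g_1$, and a smooth function $f_1:\widetilde X\to[0,1]$, equal to one on
$B_2$ and supported in $B_5$, such that
\[
 S(g_1,\phi_1)\ge\tfrac34s_0R^2+N^{49}\mathcal E,\qquad
 \mathcal E=\sum\bigl(|df_1|_{g_1}-L_1\bigr)_+ .
\]
\end{lemma}

\begin{proof}
Define $T$ by $24e^{-T}=L_1$, and put $\lambda=e^t$ and $L=e^{-T}$. In this
proof $C$ and $c$ may depend on $T$ and $C_0$, but not on $R$ or on the large
integer $p$ chosen below. The radius of $D$ is at most $C$, so there are at most
$e^{CR}$ sheets.

\step{Step 1: The coefficients.}
Let $\zeta$ be smooth and convex, with $\zeta=0$ on $(-\infty,0]$ and
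$\zeta(1/3)=9$. Put
\[
 z=e^{T-t}\bigl(\zeta(\omega_3-f)+\zeta(f-\omega_3-1+\omega_5)\bigr),
 \qquad r=\sqrt{\lambda^2q^2+z^2}.
\]
Choose smooth nondecreasing functions $u(r)\ge0$ and $v(r)>0$ as follows.
\begin{itemize}
\item $u=\vartheta(r)(r/4)^p$ on $[0,8]$, $u'\le pu/r$ on $[8,\infty)$, and $u$
is constant on $[8+1/p,\infty)$.
\item $v=(r/4)^{p-2}$ on $[2+1/p,8-1/p]$, $v'\le(p-2)v/r$ everywhere, and $v$ is
constant on $[0,2]$ and on $[8,\infty)$.
\end{itemize}
Then $cu\le v\le Cu$ for $r\ge2$. For $r\le2$, both $u$ and $v$ are at most
$C2^{-p}$, and $u'\le Cp2^{-p}$. With a constant $A_0\ge1$ to be chosen, set
\[
 w=\frac ur,\qquad \Pi=\Psi(r)=A_0p\int_0^ruv,\qquad
 \beta=\frac{2}{A_0p\lambda^2v},\qquad b=0 .
\]
Conditions (H1)--(H3) hold. We start from $(g_0,0,\omega_3)$, where $r\le1$ and
hence $P=0$.

\step{Step 2: Cancellation of the third derivatives.}
By convexity, $\Box z\le z_f\beta\kappa-z+O(\eps)$, where $z_f=\partial z/\partial f$.
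Together with \eqref{eq:boxdf} and Kato's inequality this gives
\[
 \Box\Psi(r)\le\frac{\Psi'}{r}\Bigl(\lambda^2\langle\nabla f,\nabla(\beta\kappa)\rangle
  +zz_f\beta\kappa+\lambda^2q^2-z^2-\tfrac12\lambda^2\hh(\nabla f,\nabla f)\Bigr)
  +O(\eps).
\]
Since $\Psi'\lambda^2\beta/r=2w$, the first two terms add up to
$2U\kappa+2\kappa(U\log\beta+\mathsf y)$. Here $\mathsf y=wzz_f/\lambda^2$
satisfies $|\mathsf y|\le Cu$. Subtract from \eqref{eq:boxS} and complete the
square in $\kappa$. We get $\Box(S-P)\ge\sum(\mathrm I+\mathrm{II})+O(\eps)$, where
\[
 \mathrm I=\tr(\nabla U)^2-(U\log\beta+\mathsf y)^2,\qquad
 \mathrm{II}=\frac{\Psi'}r\Bigl(z^2-\lambda^2q^2
   +\tfrac12\lambda^2\hh(\nabla f,\nabla f)\Bigr).
\]

\step{Step 3: We have $\mathrm I\ge-Cp(u^2+4^{-p})$.}
Suppose first that $2\le r\le8$. Then $w'=(p-1)w/r$ and $|\nabla z|\le C$. Using
$\lambda^2\nabla^2f(\nabla f,\cdot)=r\,dr-z\,dz$, we find
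\begin{align*}
 \tr(\nabla U)^2
 &=w^2|\nabla^2f|^2+2ww'\lambda^{-2}\bigl(r|\nabla r|^2
   -z\langle\nabla z,\nabla r\rangle\bigr)+\langle\nabla w,\nabla f\rangle^2\\
 &\ge\langle\nabla w,\nabla f\rangle^2-Cpu^2 .
\end{align*}
Moreover $|U\log\beta|\le\theta|\langle\nabla w,\nabla f\rangle|$ with
$\theta=(p-2)/(p-1)$. The claim follows from the inequality
$x^2-(\theta x+y)^2\ge-y^2/(1-\theta^2)$.

Suppose next that $r\notin[2,8]$. Then $U\log\beta=0$, and we may assume
$r\ge1$. If $q=0$, then $\nabla U=w\nabla^2f$ and $\tr(\nabla U)^2\ge0$.
Otherwise complete $\nu$ to an orthonormal frame by vectors $e_a$. Then
\[
 \nabla_aU_b=wf_{ab},\qquad \nabla_\nu U_a=wf_{a\nu},\qquad
 \nabla_aU_\nu=\mathsf bf_{a\nu}+\mathsf cz_a,
\]
where
\[
 \mathsf b=\frac{uz^2}{r^3}+\frac{u'\lambda^2q^2}{r^2},\qquad
 \mathsf c=\frac{u'qz}{r^2}-\frac{uqz}{r^3}.
\]
By Cauchy--Schwarz, $\mathsf c^2\le\mathsf b(u+u')$. Also $|z_a|\le C$, because
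$f_a=0$. Therefore
\[
 \tr(\nabla U)^2\ge2w\sum_af_{a\nu}(\mathsf bf_{a\nu}+\mathsf cz_a)
 \ge-Cu(u+u'),
\]
which proves the claim in this case too.

\step{Step 4: Summing over the sheets.}
The sheets with $r\le2$ contribute at least $-CA_0p\,4^{-p}e^{CR}$ in total.
For $r\ge2$ we have $cA_0pu^2\le\Psi'\le CA_0pu^2$. Fix $A_0$ so large that
$\mathrm I\ge-\Psi'/2$ for $r\ge2$. From now on constants may depend on $A_0$.

A sheet with $r\ge2$ and $\lambda q\le r/2$ has $\mathrm{II}\ge\Psi'r/2$, so it
contributes a nonnegative amount. For a sheet with $r\ge2$ and $\lambda q>r/2$,
put $\alpha=\Psi'\lambda^2q^2/r\ge\Psi'/2$. Then
\[
 \mathrm I+\mathrm{II}\ge\alpha\bigl(\tfrac12\hh(\nu,\nu)-2\bigr).
\]
Let $\mathcal I$ be the set of these sheets for which $\hh(\nu,\nu)<4$. Put
$\hh_{\mathcal I}=\sum_{\mathcal I}U^\flat\otimes U^\flat$. Then
\[
 \tfrac14(\tr\hh_{\mathcal I})^2\le|\hh_{\mathcal I}|^2
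 =\sum_{\mathcal I}|U|^2\hh_{\mathcal I}(\nu,\nu)\le4\tr\hh_{\mathcal I},
\]
so $\sum_{\mathcal I}|U|^2\le16$. On $\mathcal I$ we have
$u\le2\lambda|U|\le C$. Hence $r<8$ and $\alpha\le Cp|U|^2$ there.

Take $p=\lceil C_1R\rceil$ with $C_1$ large. We conclude that
$\Box(S-P)\ge-Cp+O(\eps)$. Lemma~\ref{lem:flow}, with $a=0$, gives a triple
$(g_1,\phi_1,f)$ with
\[
 S\ge s_0R^2-Cp+c\,4^p\sum(r-8)_+ ,
\]
where $r$ is evaluated at $t=T$.

\step{Step 5: Truncation.}
Put $f_1=\max(\omega_2,\min(\omega_4,\Theta(f)))$. Almost everywhere, either
$|df_1|\le3q$, or $|df_1|\le3$ and $z\ge9$. In both cases
$(|df_1|-L_1)_+\le3(r-8)_+$. Enlarge $C_1$ so that $c\,4^p\ge3N^{49}$. Since
$p=O(R)$, the desired inequality holds with room to spare for large $R$.
Finally mollify $f_1$. By Jensen's inequality the error is arbitrarily small.
\end{proof}

\subsection{Removing the threshold}

The second application of the flow costs a multiple of $(L_1\log N)^2$. This is
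affordable once $L_1$ is small.

\begin{proof}[Proof of Proposition~\ref{prop:stretch}]
Put $\ell=40\log N$. Choose $L_1$, independent of $R$, so that
$4(\ell^2+1)L_1^2\le s_0R^2/4$ for large $R$. Apply Lemma~\ref{lem:first}.

\step{Step 1: The coefficients.}
Put $L=N^{-7}$, $e^T=3N^6$ and $y=f-f_1$. Let $\xi(y)$ be smooth and odd, zero
near $0$, with $0\le\xi'\le\ell|\xi|+1/N$ and with equality on the right for
$|y|\ge1/10$. Put $\Xi(y)=(2N)^{-1}\int_0^y\xi$. For large $N$ we have
$\Xi(1/3)\ge5N^5$, and $\xi'\le N^{40}$ on $[-1,1]$. Set
\begin{gather*}
 \Psi(t,q)=\frac1N\int_0^q\Bigl(\vartheta\Bigl(\frac\tau L\Bigr)
   +e^t\vartheta\Bigl(\frac\tau{2L}\Bigr)\Bigr)d\tau,\qquad \Pi=\Psi+\Xi(y),\\
 U=2N\Psi_q\,\nu,\qquad \beta=4N,\qquad b=4N\xi(y).
\end{gather*}
Conditions (H1)--(H3) hold. We start from $(g_1,\phi_1,f_1)$, where
$P\le2L_1+\mathcal E$. The domain $D$ is now very large, but its size will not
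enter the estimates.

\step{Step 2: The differential inequality.}
By \eqref{eq:boxdf} and the convexity of $\Psi$ and $\Xi$,
\[
 \Box\Pi\le2U(\kappa-\xi)+2\xi(\kappa-\xi)+\Psi_t
   -\tfrac12q\Psi_q\hh(\nu,\nu)+O(\eps).
\]
We have $\Psi_t\le q\Psi_q$, and $\Psi_t=0$ unless $q\ge2L$. If $q\ge2L$, then
$\hh(\nu,\nu)\ge|U|^2\ge4$. So the two terms involving $\Psi$ have nonpositive
sum. Also $\tr(\nabla U)^2\ge0$, because $\nabla U$ is the product of a
nonnegative symmetric matrix and $\nabla^2f$. Since $Uf\ge0$,
\eqref{eq:boxS} gives
\[
 \Box(S-P)\ge\sum\bigl(\xi^2-2\xi'|Uf_1|\bigr)+O(\eps).
\]
Only the sheets of $B_6$ can contribute a negative amount. With
$\mathsf e=(|df_1|_{g_1}-L_1)_+$ we have
$|Uf_1|\le(L_1+\mathsf e)|U|_{g_1}$, and
\[
 2\xi'L_1|U|_{g_1}\le\xi^2+N^{-2}+(\ell^2+1)L_1^2|U|_{g_1}^2 .
\]
Moreover $|U|_{g_1}\le\sqrt5\,|U|\le16N^6$. Put $a=(\ell^2+1)L_1^2$ and use
\eqref{eq:boxtr}. For large $N$ we obtain
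\[
 \Box\bigl(S-P-a\tr_gg_1\bigr)\ge-N^{-1}-N^{47}\mathcal E+O(\eps).
\]
Lemma~\ref{lem:flow} now yields a triple $(g,\phi,f)$ with
$g_0\le5g_1\le25g$ and $S\ge P+s_0R^2/2-5$. The terms in $\mathcal E$ are paid
for by Lemma~\ref{lem:first}.

\step{Step 3: Truncation.}
Put $f_2=\max(\omega_1,\min(\omega_5,\Theta(f)))$. Almost everywhere on $B_6$,
either $|df_2|\le3q$, or $|df_2|\le5$ and $|y|\ge1/3$. Since
$\Psi(T,q)\ge3N^5(q-4L)_+$, it follows that
$N^5\sum|df_2|\le P+12LN^6$. The function $f_2$ has the required properties
for large $R$.
\end{proof}

\section{Cutting and capping}\label{sec:cutting}

A \emph{$\Lambda$-coloring} of $Z$ consists of a metric and colors
$\chi_1,\dots,\chi_m$ such that
\[
 \max_i\chi_i>\tfrac34,\qquad \|d\chi_i\|_\infty<1,\qquad
 Z\succ\Lambda\sum_i|d\chi_i| .
\]
By Section~\ref{sec:preliminaries}, colorings can be glued and mollified.
Moreover, a long cylinder over a path of $\Lambda$-colorings is
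$\Lambda$-colored. We use three such paths:
\begin{itemize}
\item the segment from a coloring to a small perturbation of it;
\item the segment from a color to zero, when the other colors cover;
\item on a component where $\chi_i>0$, the segment from $\chi_i$ to a positive
constant, provided that the covering condition is kept.
\end{itemize}
The labelings extend along all three.

\subsection{Existence of a coloring}

\begin{proposition}\label{prop:coloring}
A closed connected four-orbifold $X$ of positive scalar curvature, with its
universal cover, has a $\Lambda$-coloring by $m$ colors for some $m$, where
$\Lambda=10^3m(m+1)$.
\end{proposition}

\begin{proof}
\step{Step 1: Two families of colors.}
Take $g$ and $f$ from Proposition~\ref{prop:stretch}, and let $f_\gamma$ be the
translates of $f$. For a finite nonempty set $A\subset G$ put
\[
 \delta_A=\min_{\gamma\in A}f_\gamma-\max_{\gamma\notin A}f_\gamma,\qquad
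 \chi_A=\min\bigl(1,(2N\delta_A-1)_+\bigr),
\]
where an empty maximum is zero. For $1\le j\le N$ let
$\chi_j=\sum_{|A|=j}\chi_A$. Distinct sets of equal size give disjoint supports,
and each $A$ has finite stabilizer. So $\chi_j$ is a color.

At each point at most $N$ of the $f_\gamma$ are nonzero, and one of them equals
$1$. Hence some $\delta_A$ is at least $1/N$, and $\max_j\chi_j=1$. Also
$|d\chi_j|\le4N\sum|df|$. With $J=N^2$ it follows that
$X\succ1+6J\sum_j|d\chi_j|$.

Independently of $R$, choose smooth functions
$\varphi_1,\dots,\varphi_{m_0}:X\to[0,1]$ with $\max_i\varphi_i=1$, each
supported in a ball with finite fundamental group. These are colors, labeled by
the components of the preimages of the balls. Since $g_0\le25g$, they satisfy
$|d\varphi_i|<R'$, where $R'$ is a fixed multiple of $R$. Put $m=N+m_0$ and
$\Lambda=10^3m(m+1)$.

\step{Step 2: Inserting cylinders.}
Fix a small $\eta>0$. For $j=1,\dots,N$ in turn, we mollify the data and apply
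Lemma~\ref{lem:softcut} to $\chi_j$. We then insert a long cylinder
$Y\times[0,T]$ between the two sides of the cut. This does not change the
diffeomorphism type of $X$. Extend all previous functions constantly along the
cylinder. Let $\theta_j$ be one on the side $Z_-$, zero on $Z_+$, and linear on
the cylinder. It is a color, and $|d\theta_j|<\eta$ for large $T$.

The forms of the three pieces add. By induction, after step $j$ we have
\[
 X\succ1+6J\sum_{i>j}|d\chi_i|
   +J^2\sum_{i\le j}(3\chi_i-2)_+^2(1-\theta_i).
\]
The strict bounds on $|d\varphi_i|$ and $|d\theta_i|$ persist. So do the
inequalities $\max\chi_i>9/10$ and $\max\varphi_i>9/10$.

\step{Step 3: The final colors.}
After step $N$, take the $m$ colors
\[
 \min(1,4\theta_j),\qquad
 \min\Bigl(\varphi_i,\ \min_j(2-4\theta_j)_+\Bigr).
\]
Their maximum exceeds $3/4$, and their gradients are less than $R'$. The second
family vanishes unless all $\theta_j\le1/2$. At such points the potential in
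Step~2 is at least $1+J^2/5$. For large $R$ we have
$J^2/5\ge\Lambda m_0R'^2$. Choose $\eta$ with $4N\eta\Lambda R'\le1$. Then the
potential dominates $\Lambda R'$ times the sum of the gradients of the $m$
colors. Multiplying the metric by $R'^2$ gives a $\Lambda$-coloring.
\end{proof}

\subsection{Colored caps}

A \emph{cap} for a two-sphere is a three-ball. A \emph{cap} for a closed
connected three-manifold $Y$ is obtained from $Y\times[0,1]$ by attaching
three-handles to one end, and then filling that end with orbifold balls
$D^4/F$. Disconnected manifolds are capped componentwise. In every case the
boundary inclusion is an isomorphism on fundamental groups, so $G$-covers
extend over caps. Metrics and colors on caps are required to be products near
the boundary.

\begin{lemma}\label{lem:cap}
Let $Y$ be a closed manifold with a $\Lambda$-coloring by $m$ colors.
\begin{enumerate}[label=\textup{(\arabic*)}]
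\item If $\dim Y=2$ and $\Lambda\ge10^3$, then $Y$ is a union of spheres, and
the coloring extends to a $\Lambda$-coloring of a cap.
\item If $\dim Y=3$ and $\Lambda\ge10^3(m+1)$, then the coloring extends to a
$(\Lambda-10^3m)$-coloring of a cap.
\end{enumerate}
\end{lemma}

\begin{proof}
After attaching a cylinder we may assume that the data are smooth. We may also
assume that $Y$ is connected.

\step{Case I: One color is positive on all of $Y$.}
Deform that color to $1$, and then the others to $0$. It remains to find a cap
$H\succ0$. A conformal path leads to a metric of positive scalar curvature on
$Y$. Thus $Y$ is $S^2$ or, by Perelman's theorem~\cite{Perelman}, a connected
sum of spherical space forms and copies of $S^1\times S^2$.

Some cap of $Y$ has positive scalar curvature and product boundary. To build
it, take rotationally symmetric balls $D^3$ or $D^4/F$ with cylindrical ends,
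and attach the traces of the connected sums~\cite{GL,Gajer}. The space of
positive scalar curvature metrics on $Y$ is connected. This is classical for
$S^2$, and it is proved in~\cite{BK} in dimension three. So a long cylinder
joins the given metric to the boundary metric of the cap. The constant color
and its labeling extend.

\step{Case II: Dimension two.}
Testing $Y\succ0$ with a constant shows that $Y$ is a sphere. Apply
Lemma~\ref{lem:cut} to a color that exceeds $3/4$ somewhere. No closed curve
satisfies $\succ0$, so the cut is empty. Hence that color exceeds $1/4$
everywhere, and Case~I applies.

\step{Case III: Dimension three.}
We use induction on $m$. The case $m=1$ is Case~I. Apply Lemma~\ref{lem:cut} to
$\chi_m$, and write $Y=Y_-\cup_\Sigma Y_+$. The three pieces have
$\Lambda'$-colorings, where $\Lambda'=\Lambda-10^3$.

On $\Sigma$ we have $1/4<\chi_m<1/2$, so the first $m-1$ colors cover $\Sigma$.
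Deform $\chi_m|_\Sigma$ to the constant $1/2$, and then apply part~(1) to the
other colors. This gives a $\Lambda'$-colored union of balls $H'$ bounded by
$\Sigma$. On $H'$ the color $\chi_m$ is positive and the other colors cover.

Let $E$ be a right-angled hexagon whose metric is a product near each side.
Denote three alternate sides by $I_-$, $I_+$ and $I_0$. We may make the
curvature of $E$ as small as we like by scaling. We may also make the side
between $I_-$ and $I_+$ as short as we like, by attaching a long and slowly
narrowing strip. Form
\[
 (Y_-\times I_-)\cup(Y_+\times I_+)\cup(H'\times I_0)\cup(\Sigma\times E),
\]
gluing along $\Sigma\times I_\pm$ and $\Sigma\times I_0$. Pull the colors back
from the first factors. The forms of the pieces add, so this is a
$\Lambda'$-colored cobordism with product boundary. Topologically it is
$Y\times[0,1]$ with three-handles attached along $\Sigma$.

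One end is $Y$ with a very short cylinder inserted along $\Sigma$. In normal
coordinates around $\Sigma$, its metric and colors are $W^{1,8}$-close to those
of $Y$. So a long cylinder joins this end to $Y$. The other ends are
$Y_\pm\cup(\Sigma\times\text{interval})\cup H'$. On the end containing $Y_-$ we
have $\chi_m>0$, and Case~I applies. On the end containing $Y_+$ the first
$m-1$ colors cover. There we deform $\chi_m$ to zero and use the induction
hypothesis, which is possible because $\Lambda'\ge10^3m$.
\end{proof}

\subsection{The surgery description}

A \emph{zero-surgery} on a four-orbifold removes two balls $D^4/F$ and
identifies their boundaries. Suppose that $X$ is obtained from a possibly
disconnected orbifold $X'$ by zero-surgeries and by surgeries along circles in
the regular part. Seen from $X$, the trace of these surgeries has only handles
of index three and four. So it has the same fundamental group as $X$, and every
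$G$-cover of $X$ extends over it and restricts to $X'$.

\begin{proposition}\label{prop:decomposition}
Let $X$ be a closed four-orbifold with a $\Lambda$-coloring by $m$ colors, where
$\Lambda\ge10^3m(m+1)$. Then $X$ is obtained by such surgeries from a closed
orbifold of positive scalar curvature, on each component of which the $G$-cover
has finite holonomy.
\end{proposition}

\begin{proof}
We use induction on $m$. If $m=1$, then $X$ itself has the required properties.
Otherwise mollify, apply Lemma~\ref{lem:cut} to $\chi_m$, and write
$X=X_-\cup_YX_+$. The first $m-1$ colors form $(\Lambda-10^3)$-colorings of
$X_+$ and of $Y$. By Lemma~\ref{lem:cap}, $Y$ has a cap $H$ with a
$(\Lambda-10^3m)$-coloring by these colors. Glue the same cap to both sides,
and put $\widehat X_\pm=X_\pm\cup_YH$.

The orbifold $\widehat X_-$ satisfies $\succ0$, so it has a metric of positive
scalar curvature. The holonomy is finite on each component of $X_-$, because
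$\chi_m>0$ there. Attaching $H$ does not enlarge it. The orbifold
$\widehat X_+$ has $m-1$ colors, and $\Lambda-10^3m\ge10^3(m-1)m$. So the
induction hypothesis applies to it.

Finally, attach $H\times[-1,1]$ to
$(\widehat X_-\sqcup\widehat X_+)\times[0,1]$ along the two copies of $H$. The
new boundary is $X$, and the $G$-covers fit together. Read backwards, $H$
consists of balls $D^4/F$ and one-handles. The balls produce zero-surgeries and
the one-handles produce surgeries along circles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surgery}]
Apply Propositions~\ref{prop:coloring} and~\ref{prop:decomposition} to $M$, with
$G=\pi_1(M)$. By general position all zero-surgeries can be performed first.
Let $M'$ be the result. Surgeries along circles change neither the singular set
nor the number of components, so $M'$ is a connected manifold. It has positive
scalar curvature by the Gromov--Lawson construction~\cite{GL}, carried out
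equivariantly at the singular points.

The necks $S^3/F$ express $\pi_1(M')$ as the fundamental group of a finite graph
of groups, with edge maps that need not be injective. Each vertex group and each
edge group has finite image in $G$. Replacing these groups by their images gives
the required graph of finite subgroups.
\end{proof}

\section{Positive biorthogonal curvature after stabilization}\label{sec:stable}

The classes that remain after Theorem~\ref{thm:surgery} come from virtually free
groups. Under our hypothesis they are represented by products $L_p\times S^1$,
where $L_p$ is a round lens space with fundamental group $\Z/p$. These products
have positive biorthogonal curvature, since $S^3\times\R$ does.

\begin{lemma}\label{lem:homology}
Let $\Gamma$ be the fundamental group of a finite graph of finite groups of odd
square-free order. Then $H_j(\Gamma;\Z/2)=0$ for $j\ge2$. The group
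$H_4(\Gamma;\Z)$ is finite, and it is generated by the classes of maps
$L_p\times S^1\to B\Gamma$.
\end{lemma}

\begin{proof}
The Mayer--Vietoris sequence gives the first assertion, and shows that
$H_j(\Gamma;\Z)$ is finite for $j\ge2$. Fix an odd prime $p$. The group $\Gamma$
is virtually free and contains no $(\Z/p)^2$. By~\cite[Corollary~X.7.4]{Brown},
the $p$-part of $H^5(\Gamma;\Z)$ therefore injects into the product of the
corresponding groups for the normalizers of the subgroups $C$ of order $p$.
Dually, the $p$-part of $H_4(\Gamma;\Z)$ is generated by the images of the
homology of these normalizers. The centralizer of $C$ has index prime to $p$ in
the normalizer, so the centralizers suffice.

Let $\Gamma_C$ be the quotient of the centralizer by $C$. It acts on the subtree
of the Bass--Serre tree fixed by $C$, with finite stabilizers of order prime to
$p$. So its $p$-local homology vanishes above degree one, and
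$H^2(\Gamma_C;\Z/p)=0$. Hence the centralizer is $C\times\Gamma_C$. By the
K\"unneth formula, the $p$-part of its fourth homology is
$H_3(C)\otimes H_1(\Gamma_C)$. This group is generated by products
$L_p\times S^1$.
\end{proof}

We recall Kreck's theorem. Put $G=\pi_1(M)$. The \emph{normal $1$-type} of $M$
is a fibration $\mathsf B\to BSO$. If the $w_2$-type is $\infty$, then
$\mathsf B=BG\times BSO$. If it is $w\in H^2(G;\Z/2)$, then $\mathsf B$ is the
homotopy fiber of $w+w_2:BG\times BSO\to K(\Z/2,2)$. A \emph{normal
$1$-smoothing} is a $2$-connected lift of the stable normal bundle to
$\mathsf B$. Closed four-manifolds with $\mathsf B$-bordant normal
$1$-smoothings are stably diffeomorphic~\cite[Theorem~C]{Kreck}. The way this
theorem is used in Step~2 below follows~\cite[Corollary~1.7]{CZ2}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step{Step 1: The bordism class of $M$.}
Take $M'$ from Theorem~\ref{thm:surgery}. The map $M'\to BG$ factors through
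$B\Gamma$, with $\Gamma$ as in Lemma~\ref{lem:homology}. The trace of the
surgeries is obtained from $M\times[0,1]$ by attaching three-handles. Such
handles do not change $\pi_1$ or $H^1(\,\cdot\,;\Z/2)$, and restriction to $M$
is injective on $H^2(\,\cdot\,;\Z/2)$. So a normal $1$-smoothing of $M$ extends
to a $\mathsf B$-structure on the trace, and $[M]=[M']$ in
$\Omega_4(\mathsf B)$.

Suppose that the $w_2$-type is $\infty$. Then $[M']$ comes from
$\Omega_4^{SO}(B\Gamma)\cong\Z\oplus H_4(\Gamma;\Z)$. The first summand is
detected by the signature and generated by $\CP^2$.

Otherwise $w$ pulls back to zero on $B\Gamma$, by Lemma~\ref{lem:homology}. So
$M'$ is spin, and $[M']$ comes from $\Omega_4^{\mathrm{Spin}}(B\Gamma)$. The
same lemma and the Atiyah--Hirzebruch spectral sequence identify this group with
$\Z\oplus H_4(\Gamma;\Z)$. The first summand is again detected by the signature.
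Since $M'$ has positive scalar curvature, its signature vanishes by
Lichnerowicz's theorem. Note that $L_p\times S^1$ is spin and has signature
zero.

In both cases we conclude that
\begin{equation}\label{eq:class}
 [M]=\sum_i[L_{p_i}\times S^1]+\sign(M)\,[\CP^2]
 \qquad\text{in }\Omega_4(\mathsf B).
\end{equation}
The last term is absent when the universal cover is spin. If $G$ is
torsion-free, then $\Gamma$ is free and the sum is empty.

\step{Step 2: A model with $k_g>0$.}
Start from the disjoint union of $S^4$ and the manifolds on the right of
\eqref{eq:class}. Each component has positive biorthogonal curvature. By
connected sums, including sums with $S^1\times S^3$, make the manifold connected
and the map to $G$ surjective. By finitely many surgeries along circles, make
that map an isomorphism. These operations can be performed compatibly with the
$\mathsf B$-structure. If the $w_2$-type is $\infty$, also add
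$\CP^2\#\overline{\CP}{}^2$, so that $\pi_2$ maps onto
$\pi_2(\mathsf B)=\Z/2$.

The result is a normal $1$-smoothing $M_0$ bordant to $M$. It admits positive
biorthogonal curvature by \cite[Proposition~3.1]{B17} and
\cite[Theorem~1.4]{CZ2}. So do its stabilizations, by~\cite{B14,B17}. By Kreck's
theorem, $M\#r(S^2\times S^2)$ is a stabilization of $M_0$ for all large $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Clearly (b) implies (a), and (c) implies (b) by the surgery theorems just used.
Assume (a), and apply the preceding proof to a stabilization of $M$. There are
no lens space terms in \eqref{eq:class}. The surgery circles can be moved off
the simply connected summands $\CP^2$ and $\overline{\CP}{}^2$. So $M_0$ has the
form in (c). Finally, \eqref{eq:class} shows that the class of $M$ in
$\Omega_4(\mathsf B)$ depends only on the signature. Kreck's theorem gives the
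last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:homeo}]
We use the following theorem of Crowley and Sixt~\cite[Theorem~1.1]{CS}. For
polycyclic-by-finite $G$ there is a number $r(G)$ such that two stably
diffeomorphic closed four-manifolds with fundamental group $G$ and equal Euler
characteristics are homeomorphic, provided that one of them splits off $r(G)$
copies of $S^2\times S^2$.

There are finitely many normal $1$-types with fundamental group $G$, and their
bordism groups are finitely generated. The sum in \eqref{eq:class} is a torsion
class, so it takes finitely many values. For each value choose a model $M_1$ of
signature zero, as in Step~2. Let $c(G)$ be the largest of the numbers
$\chi(M_1)+2r(G)$.

Given $M$, add to the appropriate $M_1$ exactly $|\sign M|$ copies of $\CP^2$ or
of $\overline{\CP}{}^2$. Then stabilize until the Euler characteristic equals
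$\chi(M)$. The result has positive biorthogonal curvature, is stably
diffeomorphic to $M$, and splits off at least $r(G)$ copies of $S^2\times S^2$.
\end{proof}

For groups with other torsion, the same argument reduces the stable problem to
the classes of positive scalar curvature manifolds over virtually free groups.
We do not know whether all such classes contain manifolds with $k_g>0$, even
for finite groups.

\appendix

\section{Existence of the flow}\label{app:flow}

Write $\mathsf a=g^{-1}$ and $\mathsf T=\Gamma-\bar\Gamma$. In DeTurck's gauge
the identity map $(X,g)\to(X,\bar g)$ evolves by the harmonic map heat flow.
Bochner's formula for this map reads
\begin{equation}\label{eq:inverse}
 \Box\mathsf a^{ij}=-2\eps\,\mathsf a^{kl}\mathsf a^{mn}
   \mathsf T^i_{km}\mathsf T^j_{ln}-\sum U^iU^j+O(\eps).
\end{equation}
The norms of $\mathsf T$ and $\bar\nabla\mathsf a$ are comparable. After
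contraction with $g_*$, the negative quadratic term absorbs the term linear in
$\bar\nabla\mathsf a$ that arises from differentiating $g_*$. This proves
\eqref{eq:boxtr}.

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
By (H1) and the compactness of $D$, we have $|\hh|\le h_0$ for a constant $h_0$
independent of the solution. Divide $[0,T]$ into intervals of a length $\tau$
that depends only on $h_0$. On each interval, take the current metric as
$\bar g$ and choose a new small $\eps$. We arrange that $0\le f\le\min(1,\psi_0)$
at the start of each interval. We measure time from that moment.

The system is quasilinear parabolic with diagonal principal part. Its initial
function $f$ vanishes near $\partial D$. So it has a smooth solution for a short
time. The following estimates continue the solution to time $\tau$. The
$C^0$ estimate for the metric is in the spirit of~\cite{Simon}.

\step{Step 1: The metric and the weight.}
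Put $\mathsf v=\mathsf a-\bar g^{-1}$. While $|\mathsf v|$ is less than a small
universal constant $\delta$, equation \eqref{eq:inverse} gives
$\Box|\mathsf v|^2\le Ch_0+O(\eps)$ with $C$ universal. So $|\mathsf v|<\delta$
persists up to time $\tau$, if $\tau h_0$ and $\eps$ are small. By
\eqref{eq:boxtr}, the maximum of $\tr_gg_*$ increases by $O(\eps)$. Hence it
stays below $5$ through all the intervals.

Next regard \eqref{eq:inverse} as a heat equation for $\bar g$. Its right side is
bounded by
$C\eps(|\mathsf v||\bar\nabla^2\mathsf v|+|\bar\nabla\mathsf v|^2)$ plus a
constant. We use the parabolic $L^{12}$ estimate and the interpolation
inequality
\[
 \|\bar\nabla\mathsf v\|_{L^{24}}^2
 \le C\|\mathsf v\|_{L^\infty}\|\bar\nabla^2\mathsf v\|_{L^{12}} .
\]
The constants of the terms of highest order are universal. For small $\delta$
these terms are absorbed. This bounds $g$ in $W^{2,1}_{12}$, so $\bar\nabla g$
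is H\"older continuous. The same holds for $\nabla\phi$, because $\Box\phi$ is
bounded. These bounds depend on $\eps$, which is now fixed.

\step{Step 2: A barrier.}
The maximum principle and (H2) give $0\le f\le1$. Choose a smooth function
$\psi_1$ on $D$ that is positive in the interior and small in $C^1$. Near
$\partial D$ take it to be a multiple of $\rho-A\rho^2$, where $\rho$ is the
$\bar g$-distance to $\partial D$ and $A$ is large. Then
\[
 g^{ij}\bar\nabla_i\bar\nabla_j(\psi_0+\psi_1)<C'(\psi_0+\psi_1)
\]
in the interior, with $C'$ independent of $\eps$. Thus
$\psi=e^{C'\eps t}(\psi_0+\psi_1)$ satisfies $\Box\psi>0$ there. For small
$\eps$ it also satisfies $|d\psi|_g\le L/2$.

Suppose that $f-\psi$ had a positive maximum. It would occur outside $B_6$, at a
point where $|df|\le L/2$. Near that point $U=0$ and $b\ge0$, so
$\Box(f-\psi)<0$, which is impossible. Hence $f\le\psi$, and $|df|\le L/2$ on
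$\partial D$. It follows that $U$ and $\Pi$ vanish near $\partial D$. In
particular $\hh$ and $P$ are smooth on $X$.

\step{Step 3: The gradient of $f$.}
By (H1), the equation for $f$ is uniformly parabolic. On the set where $|df|$ is
large, $\beta$ depends only on $t$. There the equation has the divergence form
\[
 \partial_tf=\bar\nabla_i\mathcal A^i(x,t,f,df)+\mathcal B .
\]
Here $\partial\mathcal A/\partial(df)$ is bounded and uniformly elliptic, and
$\partial\mathcal A/\partial f$ is bounded. By Step~1, the terms
$\partial\mathcal A/\partial x$ and $\mathcal B$ grow at most linearly in $|df|$.

The De Giorgi gradient estimate for such equations~\cite[Chapter~V]{LSU} tests
the differentiated equation with $f_k(|df|^2-K)_+$ for large $K$. It therefore
uses the equation only on this set, and by Step~2 there are no boundary terms.
It gives a bound for $|df|$.

Once $|df|$ is bounded, the equation has bounded lower order terms, and its
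principal coefficients are $C^1$ in $(x,f,df)$. The estimates
of~\cite[Chapter~VI, \S\S1--2]{LSU} then bound $df$ in a H\"older norm up to
the boundary. So $\hh$ is H\"older continuous, and Schauder theory bounds all
derivatives of $g$, $\phi$ and $f$. The solution therefore exists up to time
$\tau$.

\step{Step 4: Conclusion.}
Let $\bar Q$ be the value of $Q$ at the start of the interval. Let
$\Phi_1\ge\Phi$ be smooth and close to $\Phi$. Then
$\Box(Q-\bar Q+t\Phi_1)\ge O(\eps)$. By the maximum principle,
$Q\ge\bar Q-\tau\Phi_1+O(\eps)$ at the end of the interval.

At that time $f\le\psi_0+\eta$, where $\eta>0$ is as small as we wish. Compose
$f$ with a smooth function whose derivative lies in $[0,1]$ and whose value at
$y$ lies between $(y-2\eta)_+$ and $(y-\eta)_+$. This restores
$0\le f\le\min(1,\psi_0)$. By (H3), it increases $P$ by at most a fixed multiple
of $\eta$. The number of intervals was fixed in advance, so the sum of all the
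errors can be made less than one.
\end{proof}

\end{document}
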